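\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\curl}{\mathop{\rm curl}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\pr}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{\bf States Below All $SU(2)$ Embeddings\\ in the Massive $SU(N)$ Skyrme Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, when the mesons have a common mass $m>0$, the $SU(N)$ Skyrme
models with $N\ge3$ have states which are lighter than every $SU(2)$ field of
the same baryon number $B$. For each $m>0$ the least energies per baryon of the
$SU(3)$ and $SU(2)$ models satisfy $\mu_3\le\mu_2-m^2/(24\mu_2^3)$, so the
embeddings fail to be ground states for all large $B$. We show that the $SU(3)$
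equations have a weak solution whose energy per baryon is below $\mu_2$. For
sufficiently large $m$ the embeddings fail in every sector $B\ne0$, including
that of the nucleon. We also construct fields of energy at most
$2.2|B|+1.7\sqrt m\,(|B|^{5/6}+|B|/\sqrt N)$, which can be an arbitrarily small
fraction of the $SU(2)$ minimum, and we derive the topological bound
$E\ge0.21\sqrt m\,|B|^{3/4}$, valid for all $N$.
\end{abstract}

\section{INTRODUCTION}

In the Skyrme model \cite{Skyr,Wit} baryons are solitons of a meson field $U$
with values in $SU(N)$, where $N$ counts the flavours. A static field of finite
energy approaches the identity $I$ at spatial infinity, and its winding number is
the baryon number.

We use the normalisation of Ioannidou, Piette and Zakrzewski \cite{IPZ}. On
$su(N)$ put $\la X,Y\ra=-\frac12\tr XY$ and $|X|^2=\la X,X\ra$. For vectors with
entries in $su(N)$ a sum over the spatial index is understood. In terms of
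\be
R_i=\pr_iU\,U^{-1},\qquad F_k=\tfrac14\ve_{ijk}[R_i,R_j],\qquad
V(U)={\rm Re}\tr(I-U),
\ee
the static energy is
\be
E=\frac1{12\pi^2}\int_{\R^3}\left(|R|^2+|F|^2+m^2V\right)d^3x
\equiv T_2+T_4+m^2T_0,
\label{en}
\ee
where $m$ is the meson mass in rescaled units. The baryon number is
\be
B=\frac1{24\pi^2}\int\ve_{ijk}\tr(R_iR_jR_k)\,d^3x
=-\frac1{6\pi^2}\int\la R,F\ra\,d^3x,
\label{bar}
\ee
and the Cauchy--Schwarz inequality gives the bound of Faddeev \cite{Fad},
\be
|B|\le2\sqrt{T_2T_4}\le E.
\label{fad}
\ee
Throughout, $m>0$, and a {\it field} is a map with $U-I\in H^1(\R^3)$ and
$F\in L^2(\R^3)$, {\it ie} a map of finite energy. We define
\be
M_N(B)=\inf\{E(U):\ U\mbox{ is an $SU(N)$ field of baryon number }B\},
\qquad \mu_N=\inf_{B\ge1}\frac{M_N(B)}B .
\ee
An $SU(N)$ field can be placed in a diagonal block of a larger unit matrix, so
$M_N(B)$ and $\mu_N$ do not increase with $N$.

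The question raised in \cite{IPZ} is whether the models with $N>2$ have solutions
which are not such embeddings of $SU(2)$ solutions and which have lower energy.
Non-embedded solutions go back to the dibaryon of Balachandran et al.\
\cite{Bal}. In \cite{IPZ} the rational map ansatz of Houghton et al.\ \cite{HMS}
was extended to harmonic maps into $CP^{N-1}$. At $m=0$ the resulting energies lie
slightly above those of the $SU(2)$ ansatz (this corrected a numerical mistake in
the preprints \cite{IPZ0}). At large $m$ some of them fall below that ansatz. This
is a comparison between two upper bounds, and it does not show that
$M_N(B)<M_2(B)$.

The same authors then used several projectors to obtain radially symmetric
solutions of the massless models \cite{IPZ2}. Those made up of skyrmions alone are
again heavier than the corresponding $SU(2)$ solutions. Among them are an $SU(3)$
solution with $B=4$ and an $SU(4)$ solution with $B=10$, which have exactly the
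energy per baryon of a single skyrmion. These two come from irreducible
representations of $SU(2)$, a construction which has since been used widely at
finite baryon density \cite{Can}. The ansatz itself was refined in \cite{IKZ}.

For the massive $SU(2)$ model, Harland \cite{Har} and Adam and Wereszczy\'nski
\cite{AW} derived topological bounds which grow like $\sqrt m\,|B|$. Their
argument relies on the target being three dimensional. Low energy $SU(2)$ crystals
have been computed by Harland et al.\ \cite{HLS}, but the value of $\mu_2$ is not
known. We are not aware of an earlier proof that $M_3(B)<M_2(B)$ for any $m$ and
$B$, or of a mass dependent topological bound for $N>2$.

In this paper we answer the question of \cite{IPZ} for every $m>0$. Our
comparisons are with all $SU(2)$ fields, and no symmetry is assumed. We prove the
following.

\begin{itemize}
\item[{\bf A.}] For every $m>0$,
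\be
\mu_3\le\mu_2-\frac{m^2}{24\,\mu_2^3}.
\label{A}
\ee
Hence there is a $B_0(m)$ such that $M_N(B)\le M_2(B)-m^2|B|/(25\mu_2^3)$ for all
$N\ge3$ and $|B|\ge B_0(m)$.

\item[{\bf B.}] For every $m>0$ and $N\ge3$ the $SU(N)$ equations have a weak
solution with $B>0$ and $E/B<\mu_2$.

\item[{\bf C.}] There is an $m_0$ such that $M_N(B)\le0.995\,M_2(B)$ for all
$m\ge m_0$, $N\ge3$ and $B\ne0$.

\item[{\bf D.}] For all $m>0$, $N\ge2$ and $B$,
\be
0.21\sqrt m\,|B|^{3/4}\ \le\ M_N(B)\ \le\
2.2\,|B|+1.7\sqrt m\left(|B|^{5/6}+\frac{|B|}{\sqrt N}\right).
\label{D}
\ee
\end{itemize}

Statements A, B and C are derived in sections 3, 4 and 6, and the two halves of D
in sections 5 and 7.

\section{$SU(2)$ EMBEDDINGS}

We first collect the properties of $M_2(B)$ that we need. The results of this
section are known in substance \cite{Est,EM,Har}. We include the derivations
because we apply them to fields which need not be smooth.

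\subsection{PRODUCTS OF FIELDS}

For any $N$, let $L_i=U^{-1}R_iU$ and $G_k=U^{-1}F_kU$. In the sense of
distributions,
\be
\curl R=2F,\qquad \curl L=-2G,
\label{mc}
\ee
so $F$ and $G$ are divergence free.

Let $U$ and $W$ be two fields, and let $R'$ and $F'$ refer to the translate
$W_a(x)=W(x-a)$. After conjugation by $U^{-1}$, the quantities $R$ and $F$ of the
product $UW_a$ become
\be
L+R'\qquad\mbox{and}\qquad G+F'+C,\qquad C_k=\tfrac12\ve_{ijk}[L_i,R'_j].
\label{prod}
\ee
The invariance of the inner product gives $\la L,C\ra=2\la R',G\ra$ and
$\la R',C\ra=2\la L,F'\ra$. The mixed terms in the integrand of (\ref{bar})
therefore add up to $\frac32(\la L,\curl R'\ra-\la R',\curl L\ra)$, whose
integral is zero. Thus baryon numbers add whenever $C\in L^2$.

The function $a\mapsto\int|L|^2|R'|^2d^3x$ is integrable over $\R^3$, so there is
a sequence $|a|\to\infty$ along which $\|C\|_2\to0$. Also
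\[
V(UW_a)=V(U)+V(W_a)-{\rm Re}\tr(I-U)(I-W_a).
\]
The mixed terms in the energy which do not involve $C$ are overlaps of an $L^2$
function with a distant translate of another, and they tend to zero. Along this
sequence $E(UW_a)\to E(U)+E(W)$. Since $U\to U^{-1}$ preserves $E$ and reverses
$B$, we have
\be
M_N(B+B')\le M_N(B)+M_N(B'),\qquad M_N(-B)=M_N(B).
\label{sub}
\ee
By Fekete's lemma on subadditive sequences,
\be
M_N(B)/|B|\ \to\ \mu_N\qquad\mbox{as }|B|\to\infty.
\label{fek}
\ee

\subsection{THE BOUND OF HARLAND}

Write an $SU(2)$ field as $u=\sigma+i\vec\phi\cdot\vec\tau$, where the $\tau_a$
are the Pauli matrices and $\sigma^2+|\vec\phi|^2=1$. Then $V=2(1-\sigma)$. In the
basis $i\tau_a$, both $R$ and $F$ are real $3\times3$ matrices, and $-F$ is the
cofactor matrix of $R$. The baryon density $b$ therefore satisfies
\be
b=\frac{\det R}{2\pi^2},\qquad |F|^2\ge3\,|\det R|^{4/3}.
\label{det}
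\ee

Let $\overline f$ be the mean of a continuous function $f$ over $SU(2)=S^3$. Then
\be
\int f(u)\,b\;d^3x=\overline f\,B.
\label{deg}
\ee
To see this, let $X_c$ be the right invariant vector field generated by $i\tau_c$,
and let $h$ be a smooth function on $S^3$. The function $h(u)-h(I)$ is in $H^1$
and $F^c$ is divergence free, so
\[
0=\int\nabla h(u)\cdot F^c\,d^3x=-\int(X_ch)(u)\det R\;d^3x.
\]
Every smooth $f$ of mean zero has the form $\sum_cX_cX_ch$, since this operator is
the Laplacian of $S^3$. This proves (\ref{deg}) for smooth $f$, and the general
case follows because $b\in L^1$. By the area formula, (\ref{deg}) says that the
signed number of preimages of almost every point equals $B$. In particular $B$ is
an integer \cite{EM}.

For a continuous $w\ge0$ on $S^3$ put $T[w]=(12\pi^2)^{-1}\int w(u)\,d^3x$. Taking
$f=w^{1/4}$ in (\ref{deg}), and using (\ref{det}) and H\"older's inequality, we get
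\[
2\pi^2\,\overline{w^{1/4}}\,|B|\le\int w^{1/4}|\det R|\,d^3x
\le12\pi^2\,T[w]^{1/4}\,(T_4/3)^{3/4}.
\]
This is Harland's inequality \cite{Har}, which we write as
\be
T_4^3\,T[w]\ \ge\ \frac1{48}\left(\overline{w^{1/4}}\right)^4B^4.
\label{har}
\ee

For any $N$, the rescaled field $U(x/\lambda)$ has energy
$\lambda T_2+T_4/\lambda+m^2\lambda^3T_0$, and
\be
\min_{\lambda>0}\left(T_4/\lambda+m^2\lambda^3T_0\right)
=4\cdot3^{-3/4}\sqrt m\,(T_4^3T_0)^{1/4}.
\label{scal}
\ee
With $w=2(1-\sigma)$, (\ref{har}) and (\ref{scal}) give
\be
M_2(B)\ \ge\ \frac{128\,\Gamma(3/4)^2}{45\,\pi^{3/2}}\sqrt m\,|B|
\ \ge\ 0.767\sqrt m\,|B|.
\label{har2}
\ee
Below we use (\ref{har}) mainly for a different purpose. We choose $w$ to be the
potential energy {\it saved} by a transformation of $u$, and (\ref{har}) then shows
that the saving cannot be small.

\section{THE $SO(3)$ ANSATZ}

In this section we prove statement A by turning an arbitrary $SU(2)$ field into an
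$SU(3)$ field of lower energy per baryon.

Let $\rho_n:SU(2)\to SU(n)$ be the irreducible representation of dimension $n$.
Its differential preserves commutators and multiplies the inner product by
\be
I_n=n(n^2-1)/6.
\ee
Passing from $u$ to $\rho_n(u)$ therefore multiplies $T_2$, $T_4$ and $B$ by
$I_n$. This accounts for the equal energies per baryon found in \cite{IPZ2} at
$m=0$. The mass term transforms differently. If $\sigma=\cos g$, then
\be
V(\rho_n(u))=\sum_k(1-\cos kg),\qquad k=n-1,\,n-3,\,\dots,\,1-n.
\label{char}
\ee
For $n=3$ the image is $SO(3)$, $I_3=4$, and (\ref{char}) equals $4(1-\sigma^2)$.
Since $1-\sigma^2=2(1-\sigma)-(1-\sigma)^2$, we find that
\be
\tilde E(u)\equiv\tfrac14E(\rho_3(u))=T_2+T_4+m^2T[1-\sigma^2]
=E(u)-m^2\,T[(1-\sigma)^2].
\label{til}
\ee
The potential $1-\sigma^2$ has been studied as a modification of the $SU(2)$ model
\cite{KPZ,GN}. Here it arises from the unmodified $SU(3)$ model, and the energy
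per baryon saved is proportional to the last term of (\ref{til}).

To estimate this term, let $u$ have baryon number $B>0$. We may rescale $u$ so as
to minimise $E(u)$ over $\lambda$. Then $T_4=T_2+3m^2T_0$, which is the same as
\be
4T_4=3E-2T_2,
\label{vir}
\ee
and so $T_4\le3E/4$. For $w=(1-\sigma)^2$ we have
\be
\overline{w^{1/4}}=\frac2\pi\int_{-1}^1(1-\sigma)\sqrt{1+\sigma}\,d\sigma
=\frac{32\sqrt2}{15\pi},\qquad
\gamma\equiv\frac1{48}\left(\frac{32\sqrt2}{15\pi}\right)^4=0.01771\ldots
\ee
As $64\gamma/27>1/24$, (\ref{har}) and (\ref{til}) give
\be
\tilde E(u)\ \le\ E(u)-\frac{\gamma\,m^2B^4}{T_4^3}\ \le\
E(u)-\frac{m^2B^4}{24\,E(u)^3}.
\label{gain}
\ee
Let $\tilde M(B)$ be the infimum of $\tilde E$ over $SU(2)$ fields of baryon
number $B$. Applying (\ref{gain}) to a minimising sequence for $M_2(B)$, we obtain
\be
\frac{M_3(4B)}{4B}\ \le\ \frac{\tilde M(B)}B\ \le\
\frac{M_2(B)}B-\frac{m^2}{24}\left(\frac{M_2(B)}B\right)^{-3}
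\label{fin}
\ee
for every $B\ge1$. Letting $B\to\infty$ and using (\ref{fek}) proves (\ref{A}).

Finally, $M_2(B)\ge\mu_2|B|$ for all $B$, while $M_3(B)/|B|\to\mu_3$ through all
integers, and not only through multiples of four. This gives the second part of
statement A.

The constant can be improved by keeping $T_2$ in (\ref{vir}). By (\ref{fad}),
$T_2\ge B^2/(4T_4)$, so $8T_4\le3E+\sqrt{9E^2-8B^2}$. The first inequality of
(\ref{gain}) then gives
\be
\mu_2-\mu_3\ \ge\ \gamma\,m^2\left(\frac8{3\mu_2+\sqrt{9\mu_2^2-8}}\right)^3.
\label{ref}
\ee
The right hand side decreases with $\mu_2$, so any upper bound for $\mu_2$ may be
inserted. For example, the numerical value $5.270$ given in \cite{IPZ} for the
$SU(2)$ ansatz with $B=4$ and $m=1$ yields a gap of at least $0.029$ per baryon at
that mass.

\section{$SU(3)$ EXACT SOLUTION}

So far we have only compared infima. We now show that some $\tilde M(k)$ with
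$\tilde M(k)<k\mu_2$ is attained, and that the minimiser gives a solution of the
full $SU(N)$ equations. The method is concentration compactness, which was applied
to the $SU(2)$ model by Esteban \cite{Est} and by Lin and Yang \cite{LY}.

Since $\rho_3$ is a homomorphism, the argument of section 2.1 shows that
$\tilde M$ also satisfies (\ref{sub}). By (\ref{fek}) and (\ref{fin}) we can fix
$k>0$ with $\tilde M(k)<k\mu_2$. Let $u_n$ be a minimising sequence for
$\tilde M(k)$. In this section $c$ denotes constants independent of $n$.

Divide space into unit lattice cubes $Q$. Let $e_n(Q)$ be the part of
$\tilde E(u_n)$ contained in $Q$, and put
\[
\beta_n(Q)=\frac43\int_Q|\vec\phi_n|^2\,b_n\,d^3x.
\]
The mean of $|\vec\phi|^2$ over $S^3$ is $3/4$, so (\ref{deg}) gives
$\sum_Q\beta_n(Q)=k$. By (\ref{det}), $\|b_n\|_{L^{4/3}(Q)}\le c\,e_n(Q)^{3/4}$.
Since $|\vec\phi_n|\le1$, the Sobolev inequality on $Q$ gives
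\[
\int_Q|\vec\phi_n|^8\le\int_Q|\vec\phi_n|^6\le c\,e_n(Q)^3.
\]
Hence, by H\"older's inequality, $|\beta_n(Q)|\le c\,e_n(Q)^{3/2}$. List the cubes
as $Q_n^1,Q_n^2,\dots$ in order of decreasing energy, where cubes of zero energy
may be left out. Then
\be
e_n(Q_n^i)\le c/i,\qquad |\beta_n(Q_n^i)|\le c\,i^{-3/2}.
\label{tail}
\ee

Pass to a subsequence along which the displacement between $Q_n^i$ and
$Q_n^{i'}$, for each pair $i,i'$, is either eventually constant or tends to
infinity. The first alternative is an equivalence relation, and we call its classes
clusters. For the $j$th cluster, translate $u_n$ so that one chosen cube of the
cluster stays at the origin. Along a further subsequence, these translates converge
to a map $u^j$, weakly in $H^1_{\rm loc}$ and almost everywhere. The currents $R$
converge weakly in $L^2$, and by (\ref{mc}) so do the $F$. The clusters move apart,
so lower semicontinuity on large disjoint balls gives
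\be
\sum_j\tilde E(u^j)\le\tilde M(k).
\label{lsc}
\ee

Each $u^j$ has its gradient in $L^2$, so it differs from a constant by an $L^6$
function. The constant is $\pm I$ because $\vec\phi\in L^2$. The replacement
$u\to-u$ changes neither $R$ nor $\rho_3(u)$, so we may take it to be $I$. The set
where $\sigma<0$ then has finite volume, and elsewhere $1-\sigma\le|\vec\phi|^2$.
Thus $u^j$ is a field, and it has an integer baryon number $k_j$.

Next we check that no baryon number is lost. The div--curl lemma \cite{Mur} states
that the scalar product of two weakly convergent $L^2$ sequences converges in
distributions if the curl of one and the divergence of the other are bounded in
$L^2$. By (\ref{mc}) it applies to $\la R,F\ra$, as in \cite{AK}. The translated
densities $b_n$ therefore converge to that of $u^j$, and weakly in $L^{4/3}$ by
(\ref{det}). As $|\vec\phi_n|^2$ converges strongly in $L^4_{\rm loc}$, the
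quantity $\beta_n$ converges on each translated cube to its value for $u^j$.

A cube at a fixed displacement from a cluster, but not belonging to it, eventually
differs from each $Q_n^i$. By (\ref{tail}) its energy tends to zero, and it
contributes nothing in the limit. The second bound in (\ref{tail}) allows us to
pass to the limit in $\sum_i\beta_n(Q_n^i)=k$ term by term. Using (\ref{deg}) for
each $u^j$, we find
\be
\sum_jk_j=k.
\ee

We have $\tilde E(u^j)\ge|k_j|$ by (\ref{fad}), so only finitely many $k_j$ are
nonzero. Subadditivity and (\ref{lsc}) now give
\[
\tilde M(k)\le\sum_j\tilde M(k_j)\le\sum_j\tilde E(u^j)\le\tilde M(k).
\]
Hence each $u^j$ minimises $\tilde E$ in its own sector. The positive $k_j$ add up
to at least $k$, so for one of them
\be
\tilde E(u^j)/k_j\le\tilde M(k)/k<\mu_2.
\ee

Let $U=\rho_3(u^j)$, written as a real matrix and placed in the upper block of
$SU(N)$. For a smooth, compactly supported $\eta$ with values in $su(N)$,
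(\ref{prod}) shows that $E(Ue^{t\eta})$ is differentiable in $t$. Its derivative
$\delta E(\eta)$ at $t=0$ is linear in $\eta$.

The energy and the field $U$ are both unchanged by complex conjugation, and by
conjugation with $\diag(1,1,1,h)$ for $h\in U(N-3)$. We may therefore replace
$\eta$ in $\delta E(\eta)$ by its average over the compact group which these
operations generate. This average takes values in the $so(3)$ of the upper block.
For such $\eta$ we have $Ue^{t\eta}=\rho_3(u^je^{t\xi})$ with $\xi$ in $su(2)$,
and $u^je^{t\xi}$ has baryon number $k_j$. Minimality gives $\delta E(\eta)=0$.

Thus $U$ is a weak solution of the $SU(N)$ equations, with $B=4k_j$ and
$E/B<\mu_2$. This proves statement B.

Note that $U$ is not the image of a solution of the $SU(2)$ model. If $u^j$ were
stationary for both $E$ and $\tilde E$, then by (\ref{til}) it would be stationary
for $T[(1-\sigma)^2]$. This requires $(1-\sigma)\vec\phi=0$ almost everywhere, and
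so $k_j=0$.

\section{RADIALLY SYMMETRIC SKYRME FIELDS}

Explicit estimates can be obtained by applying $\rho_n$ to the hedgehog
$u=\exp(ig(r)\,\hat x\cdot\vec\tau)$. The result is the field of \cite{IPZ2} with
equal differences between successive profile functions. If $g$ runs from $\pi$ to
$0$ it has $|B|=I_n$, and its energy is
\be
E=\frac1{3\pi}\int_0^\infty\left\{I_n\left(r^2g_r^2+2\sin^2g\,(1+g_r^2)
+\frac{\sin^4g}{r^2}\right)+m^2r^2\sum_k(1-\cos kg)\right\}dr,
\ee
with $k$ as in (\ref{char}). We take $g=\pi(1-r/\lambda)$ for $r\le\lambda$, and
$g=0$ beyond. Then
\be
E=\frac1{3\pi}\left\{I_n\left(a_2\lambda+\frac{a_4}\lambda\right)
+m^2v_n\lambda^3\right\},
\ee
where
\be
a_2=1+\frac{\pi^2}3,\qquad a_4=\pi^2+\pi\int_0^\pi\frac{\sin^4x}{x^2}\,dx,\qquad
v_n=\sum_{k\ne0}\left(\frac13-\frac2{\pi^2k^2}\right)\le\frac n3.
\ee
The integral of $x^{-2}\sin^4x$ over $(0,\infty)$ is $\pi/4$. By the convexity of
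$x^{-2}$, its part over $(l\pi,(l+1)\pi)$ is at least
$3/(8\pi(l+\frac12)^2)$. Summing over $l\ge1$ gives
$a_4\le17\pi^2/16+3/2<12$. Also $a_2<4.29$. Therefore
\be
M_n(I_n)\le\frac{I_n}{3\pi}\left(4.29\,\lambda+\frac{16}\lambda\right)
\qquad\mbox{for all}\quad
\lambda\le\lambda_n\equiv\left(\frac{4I_n}{m^2v_n}\right)^{1/4}.
\label{hed}
\ee

For $n=2$ and $n=3$ we have $v_2=2/3-4/\pi^2$ and $v_3=2/3-1/\pi^2$. The choice
$\lambda=\lambda_n$ gives
\be
M_2(1)\le0.859\sqrt m+\frac{0.901}{\sqrt m},\qquad
M_3(4)\le4\left(0.7361\sqrt m+\frac{1.05}{\sqrt m}\right).
\label{two}
\ee
At $m=7$ and $m=30$ the second formula gives at most $9.38$ and $16.90$. The
$SU(5)$ fields with $B=4$ in \cite{IPZ} have energies $9.880$ and $18.948$ at these
masses.

Comparing (\ref{two}) with (\ref{har2}), and using (\ref{sub}), we obtain two
explicit ranges in which $M_3(B)<M_2(B)$:
\be
m\ge34\ \mbox{ and }\ B=\pm4,\pm8,\dots;\qquad\qquad
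m\ge100\ \mbox{ and }\ |B|\ge18.
\label{expl}
\ee
For the second range we use at most three single skyrmions together with copies of
the $B=4$ field. This gives $M_3(B)\le(0.7466|B|+0.365)\sqrt m$. Moreover, the
first formula of (\ref{two}) and (\ref{A}) show that $\mu_3\le0.93\,\mu_2$ for all
sufficiently large $m$.

Larger representations save much more, because $I_n$ grows like $n^3$ while the
potential (\ref{char}) is at most $2n$. Taking $\lambda=\min(1,\lambda_n)$ in
(\ref{hed}), and using $v_n/I_n\le8/(3n^2)$, we find
\be
M_n(I_n)\le I_n\left(2.2+1.54\sqrt{m/n}\right).
\label{block}
\ee

Now let $B>0$ and $N$ be given. Split $B$ into as many blocks of size $I_N$ as
possible, split the remainder into as many blocks of size $I_{N-1}$ as possible,
and continue down to $I_2=1$. Number the baryons $j=1,\dots,B$, beginning with the
smallest blocks. If the $j$th baryon lies in a block of size $I_n$ with $n<N$, then
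$j<I_{n+1}\le n^3/2$, and so $n^{-1/2}\le(2j)^{-1/6}$. From (\ref{sub}) and
(\ref{block}),
\[
M_N(B)\le2.2B+1.54\sqrt m\left(\frac B{\sqrt N}+\sum_{j=1}^B(2j)^{-1/6}\right).
\]
The sum is at most $2^{-1/6}\cdot\frac65B^{5/6}<1.07B^{5/6}$. This proves the upper
bound in (\ref{D}).

Dividing by (\ref{har2}), we see that
\be
\frac{M_N(B)}{M_2(B)}\le\frac{2.9}{\sqrt m}
+2.3\left(|B|^{-1/6}+N^{-1/2}\right).
\label{ratio}
\ee
The ratio tends to zero when $m$, $|B|$ and $N$ all tend to infinity, at any
relative rates. In particular, no bound of the form $E\ge c\sqrt m\,|B|$ can hold
with $c>0$ independent of $N$.

\section{$SU(3)$ CASE WITH ARBITRARY BARYON NUMBER}

The fields $\rho_3(u)$ have baryon numbers divisible by four, so they say nothing
about the nucleon. In this section we prove statement C with a different
construction, which leaves $B$ unchanged.

\subsection{GENERAL DISCUSSION}

For $B\ge1$, let $J_N(B)$ be the infimum of $T_4^3T_0$ over $SU(N)$ fields of
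baryon number $B$, and put $K_N(B)=4\cdot3^{-3/4}J_N(B)^{1/4}$. Neither quantity
depends on $m$. For a fixed field, the optimal $\lambda$ in (\ref{scal}) is
proportional to $m^{-1/2}$, so the term $\lambda T_2$ tends to zero as
$m\to\infty$. Hence
\be
M_N(B)\ge\sqrt m\,K_N(B),\qquad \lim_{m\to\infty}M_N(B)/\sqrt m=K_N(B).
\label{lim}
\ee
From (\ref{sub}), (\ref{har2}) and (\ref{two}) we have
\be
0.767B\le K_2(B)\le0.859B,\qquad J_2(B)\le0.0575\,B^4.
\label{K2}
\ee

We need the limit in (\ref{lim}) to be uniform in $B$. Fix $\ve>0$, let
$\kappa=\inf_BK_3(B)/B$, and choose $B_1$ with $K_3(B_1)\le(\kappa+\ve)B_1$. For
large $m$ we have $M_3(B_1)\le(\kappa+2\ve)B_1\sqrt m$ and $M_3(1)\le\sqrt m$.
Writing $B=qB_1+s$ with $0\le s<B_1$, and using (\ref{sub}), we get
$M_3(B)/\sqrt m\le(\kappa+2\ve)B+B_1$. Therefore
\be
M_3(B)/\sqrt m\le K_3(B)+3\ve B
\label{unif}
\ee
whenever $B\ge B_1/\ve$. Applying (\ref{lim}) to the finitely many remaining values
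of $B$, we conclude that (\ref{unif}) holds for all $B\ge1$ once $m$ is large
enough.

\subsection{SPECIFIC FIELDS}

Given an $SU(2)$ field $u$ and a real function $\alpha\in H^1$, consider
\be
U=\begin{pmatrix}e^{i\alpha}u&0\\0&e^{-2i\alpha}\end{pmatrix}.
\label{wall}
\ee
Its current is that of $u$ plus $i\,\pr_j\alpha\,\diag(1,1,-2)$. This diagonal
matrix commutes with the upper $su(2)$ and is orthogonal to it. Thus $F$, $T_4$ and
$B$ are the same for $U$ as for $u$, whereas
\be
V(U)=3-2\sigma\cos\alpha-\cos2\alpha.
\ee

Where $\sigma<0$, the potential is smaller at $\alpha=\pi$ than at $\alpha=0$. We
therefore put $\sigma_-=\max(-\sigma,0)$ and choose
\be
\alpha=\pi\min(1,\sigma_-/\delta),\qquad \delta>0.
\ee
The field (\ref{wall}) then has a domain wall near the surface $\sigma=0$. The wall
raises $T_2$ by a finite amount, which does not enter $J_3$. As $\delta\to0$,
$V(U)$ tends pointwise to $2(1-\sigma)-4\sigma_-$. It is bounded, and it differs
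from $V(u)$ only on the set $\sigma<0$, which has finite volume. By dominated
convergence,
\be
J_3(B)\le T_4(u)^3\,T_0(u)-T_4(u)^3\,T[4\sigma_-].
\label{J3}
\ee

The last term is again controlled by (\ref{har}). Since
$\sqrt{1-s^2}\ge1-s^2/2-s^4/2$ on $[0,1]$,
\[
\overline{(4\sigma_-)^{1/4}}=\frac{2\sqrt2}\pi\int_0^1s^{1/4}\sqrt{1-s^2}\,ds
\ge\frac{2\sqrt2}\pi\left(\frac45-\frac2{13}-\frac2{21}\right)>0.4959,
\]
and so $T_4^3\,T[4\sigma_-]\ge0.00125\,B^4$. Taking the infimum over $u$ in
(\ref{J3}) and using (\ref{K2}), we find
\be
J_3(B)\le(1-0.0217)\,J_2(B),\qquad K_3(B)\le0.9946\,K_2(B).
\ee
Now take $\ve=10^{-4}$ in (\ref{unif}). For all large $m$ and all $B\ge1$,
(\ref{K2}) and (\ref{lim}) give
\[
M_3(B)\le\sqrt m\,\big(0.9946\,K_2(B)+0.0003\,B\big)
\le0.995\sqrt m\,K_2(B)\le0.995\,M_2(B).
\]
This proves statement C.

In particular, for $m\ge m_0$ the embedded hedgehog is not the lightest $B=1$ state
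of the $SU(3)$ model. Up to conjugation, the block embedding and $\rho_3$ are the
only nontrivial homomorphisms from $SU(2)$ to $SU(3)$. So, when $B$ is not a
multiple of four, the energies obtained here lie below those of all fields which
factor through such a homomorphism.

\section{A TOPOLOGICAL BOUND FOR ALL $N$}

In view of (\ref{ratio}), one may ask whether enough flavours could remove the
growth of the energy with $m$ altogether. We show that at fixed $B$ they cannot.

The argument of section 2.2 is not available for $N>2$. We use instead the fact
that the divergence free fields $F$ and $G$ have opposite helicities, proportional
to $B$, although they are nearly equal wherever $U$ is close to $I$. Estimating a
helicity by the Sobolev inequality is the method of Vakulenko and Kapitanskii
\cite{VK} for the Hopf invariant (see also \cite{Har}). The additional step here is
to subtract the two helicities.

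Let $A$ and $A'$ be the divergence free parts of $R$ and $-L$ in $L^2$. By
(\ref{mc}), $\curl A=2F$ and $\curl A'=2G$. Gradients are orthogonal to $F$ and
$G$, and $\la R,F\ra=\la L,G\ra$, so
\be
-6\pi^2B=\int\la A,F\ra\,d^3x=-\int\la A',G\ra\,d^3x.
\ee
Integration by parts gives $\int\la A,G\ra=\int\la A',F\ra$. Hence
\be
-12\pi^2B=\int\la A+A',\,F-G\ra\,d^3x.
\label{hel}
\ee

The sharp Sobolev inequality \cite{Tal} is $\|f\|_6\le S\|\nabla f\|_2$, with
$S^3=4/(3^{3/2}\pi^2)$. We apply it to $f=|A+A'|$. For a divergence free field the
$L^2$ norms of the gradient and of the curl agree, and $|G|=|F|$. Therefore
\be
\|A+A'\|_6\le2S\,\|F+G\|_2\le4S\,\|F\|_2.
\label{s1}
\ee

Next let $z_a$ be the eigenvalues of $U(x)$, and let $d=\max|z_a-z_b|$. In a basis
of eigenvectors, the entries of $F-G$ are those of $F$ multiplied by
$1-\bar z_az_b$. Thus $|F-G|\le d\,|F|$. We have $d\le2$ and
$d^2\le2\sum_a|z_a-1|^2=4V$, so $d^3\le8V$. By H\"older's inequality,
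\be
\|F-G\|_{6/5}\le\|d\|_3\,\|F\|_2\le2\left(12\pi^2T_0\right)^{1/3}\|F\|_2.
\label{s2}
\ee

Inserting (\ref{s1}) and (\ref{s2}) into (\ref{hel}) gives
$|B|\le8S\,T_4\,(12\pi^2T_0)^{1/3}$, {\it ie}
\be
T_4^3\,T_0\ \ge\ \frac{\sqrt3}{2^{13}}\,|B|^3.
\ee
No constant in this derivation depends on $N$. Finally, by (\ref{scal}),
\be
E\ \ge\ T_4+m^2T_0\ \ge\ 2^{-5/4}\,3^{-5/8}\sqrt m\,|B|^{3/4}\ \ge\
0.21\sqrt m\,|B|^{3/4}.
\ee
This completes the proof of statement D. At fixed $B\ne0$, the two sides of
(\ref{D}) show that $M_N(B)$ is of order $\sqrt m$ as $m\to\infty$, uniformly in
$N$.

\section{CONCLUSIONS}

We have shown that a meson mass, however small, makes the $SU(3)$ Skyrme model
lighter than the $SU(2)$ one at all large baryon numbers, by an amount proportional
to $B$. For each mass there is also a weak solution whose energy per baryon is less
than that of every $SU(2)$ field. For large masses the $SU(2)$ fields fail to be
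ground states in every nontrivial sector.

With more flavours the ratio of the two minimal energies can be made arbitrarily
small. The growth of the energy with $\sqrt m$ nevertheless persists for all $N$,
because of the bound of section 7.

Our results have the following limits. Like \cite{IPZ}, we have given all the
mesons the same mass, and we make no claim about the physical kaon mass. The gap
(\ref{A}) closes at $m=0$, so the massless $SU(3)$ model is not settled here.
Outside the ranges (\ref{expl}), our proofs give no values for $B_0(m)$ and $m_0$.
We have not determined the baryon number of the solution of section 4, nor shown
that it is smooth or that it minimises the energy among all $SU(3)$ fields.

It also remains to find the true power of $|B|$ which multiplies $\sqrt m$ for
large $N$; by (\ref{D}) it lies between $3/4$ and $5/6$. A related open question
is whether a bound $E\ge c_N\sqrt m\,|B|$ holds for each fixed $N\ge3$.

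\end{document}
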